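\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}

\title{Edge-decomposing almost regular graphs into trees of nearly linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bar\'at-Thomassen conjecture, now a theorem, states that a sufficiently edge-connected graph decomposes into copies of a given tree $T$ with $m$ edges whenever $m$ divides its size. The published proofs require degrees exponential in $m$. For regular graphs, Graham and H\"aggkvist conjectured that degree $2m$ is already enough. We prove their conjecture up to a polylogarithmic factor in the degree: for $k\geq C\log^{30}(2m)$, every $2km$-regular graph and every $km$-regular bipartite graph has a $T$-decomposition. No edge is left uncovered, the tree is arbitrary, and nothing is assumed about the order, girth or expansion of the graph. We also show that if the maximum and minimum degree of a graph have bounded ratio, then edge-connectivity $O(m)$ and minimum degree $O(m\log^{30}m)$ suffice in the Bar\'at-Thomassen conjecture. The first bound is optimal up to a constant factor and the second up to the polylogarithmic factor.
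\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs are finite and simple, while multigraphs may have parallel edges. We write $e(G)$ for the number of edges of $G$, also called its {\em size}, $d(v)$ for the degree of a vertex $v$, and $G[S]$ for the subgraph induced by $S$. The symbol $\log$ stands for the binary logarithm. A graph is {\em $\rho$-almost regular} if its maximum degree is at most $\rho$ times its minimum degree. For a tree $T$, a {\em $T$-decomposition} of $G$ is a family of subgraphs isomorphic to $T$ whose edge sets partition $E(G)$.

The following statement was conjectured by Bar\'at and Thomassen~\cite{BT} and proved by Bensmail, Harutyunyan, Le, Merker and Thomass\'e~\cite{BHLMT}.

\begin{theorem}\label{thm:BT}
For every tree $T$ with $m$ edges there is an integer $k_T$ such that all $k_T$-edge-connected graphs of size divisible by $m$ have a $T$-decomposition.
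\end{theorem}

Later work separated the role of the connectivity from that of the degrees. When the minimum degree is large, constant edge-connectivity is enough for paths~\cite{BHLT,KT-paths}. Klimo\v{s}ov\'a and Thomass\'e~\cite{KT} showed that this fails for trees of maximum degree three, and that no connectivity at all is needed for forests whose components have coprime sizes. For arbitrary trees, the best published bounds we know of are due to Hasanvand~\cite{Has}.

\begin{theorem}\label{thm:has}
In Theorem~\ref{thm:BT}, edge-connectivity $O(m)$ together with minimum degree $2^{O(m)}$ is sufficient.
\end{theorem}

This leaves an exponential gap in the degree, as one copy of $T$ exists as soon as the minimum degree is $m$. The gap is present even for regular graphs, where the expected answer is an old conjecture of Graham and H\"aggkvist (see~\cite{Hag} and the survey~\cite{GKO}).

\begin{conjecture}\label{conj:GH}
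If $T$ is a tree with $m$ edges, then every $2m$-regular graph and every $m$-regular bipartite graph has a $T$-decomposition.
\end{conjecture}

The case of $K_{2m+1}$ is Ringel's conjecture. It was proved for large $m$ by Montgomery, Pokrovskiy and Sudakov~\cite{MPS} and by Keevash and Staden~\cite{KS}, whose result extends to dense quasirandom graphs. Conjecture~\ref{conj:GH} is also known when the girth exceeds the diameter of $T$~\cite{Hag}, and in some cases for Cartesian products~\cite{JKW}. By the factorization theorems of Petersen and K\H{o}nig, it would imply the same conclusion for degrees $2km$ and $km$, for every $k\geq1$. In the bipartite case, the main result of~\cite{BHLMT} gives this for $k\geq 10^{50m}$. In Section~\ref{sec:div}, we show that a polylogarithmic $k$ is enough.

\begin{theorem}\label{thm:div}
There is an absolute constant $C$ with the following property. Let $T$ be a tree with $m$ edges and let $G$ be a $\rho$-almost regular graph with minimum degree at least $Cm(\rho+\log m)^{30}$. If all degrees of $G$ are divisible by $2m$, or if $G$ is bipartite and all its degrees are divisible by $m$, then $G$ has a $T$-decomposition.
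\end{theorem}

\begin{corollary}\label{cor:GH}
If $T$ is a tree with $m$ edges and $k\geq C\log^{30}(2m)$ is an integer, then every $2km$-regular graph and every $km$-regular bipartite graph has a $T$-decomposition.
\end{corollary}

In Section~\ref{sec:conn}, we replace the divisibility of the degrees by edge-connectivity. For almost regular graphs, this brings the exponential bound of Theorem~\ref{thm:has} down to a nearly linear one.

\begin{theorem}\label{thm:conn}
There is an absolute constant $C$ with the following property. Let $T$ be a tree with $m$ edges. Every $Cm$-edge-connected $\rho$-almost regular graph with minimum degree at least $Cm(\rho+\log m)^{30}$ and size divisible by $m$ has a $T$-decomposition.
\end{theorem}

The star $K_{1,m}$ shows that degree $m$ is necessary. It also shows that edge-connectivity $m-1$ is necessary however large the degrees are: join two large, nearly complete graphs by $m-2$ edges, where both have size congruent to $1$ modulo $m$. We have not optimized the exponent $30$. Our method does not reach $k=1$ in Corollary~\ref{cor:GH}, and we do not know how to remove the dependence on $\rho$ from Theorem~\ref{thm:conn}.

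To prove both theorems, we grow all copies of $T$ simultaneously, one edge of $T$ at a time. Each step uses a subgraph with prescribed degrees, so that the last step exhausts the graph. There are two ways of getting stuck. A partial copy may already contain all the vertices to which it could be extended, and an edge $xw$ may be unusable because all the copies to be extended at $x$ contain $w$. Our main tool against both is the following lemma, proved in Section~\ref{sec:extract}. A {\em test} at a vertex $v$ is a function $a$ from the edges at $v$ to $[0,1]$, and $a(F)$ is its sum over the edges of $F$ at $v$.

\begin{lemma}\label{lem:extract}
There is an absolute constant $C_1$ with the following property. Let $k,R\geq1$ and $N\geq4$ be integers. Let $F$ be a bipartite multigraph of maximum degree at most $N$ in which each vertex $v$ has degree $Rn(v)$ for an integer $n(v)\leq2k$. Suppose that at most $N$ tests are given at each vertex. Then $F$ has a subgraph $F'$, in which each $v$ has degree $n(v)$, such that
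\[
\Big|a(F')-\frac{a(F)}R\Big|\leq C_1\sqrt k\log N
\quad\text{and}\quad
\Big|e(F'[S])-\frac{e(F[S])}R\Big|\leq C_1|S|\sqrt k\log N
\]
for every test $a$ and every set $S$ of at most $N$ vertices.
\end{lemma}

The tests ensure that a partial copy never contains more than a small fraction of a remaining neighborhood. The second estimate keeps the unused graph free of small dense parts, so that the copies containing $w$ disperse as they grow. They do not disperse while they wait at a branch vertex of $T$ for another branch to be completed. We protect such waiting groups by a system of priorities which decides who may visit $w$.

\section{Decomposition of graphs with divisible degrees}\label{sec:div}

We state the embedding lemma in a form which serves both theorems. Fix positive integers $k$ and $m$, and put $Q=k^{1/30}$.

Consider a rooted tree with vertices $t_0,\ldots,t_p$, where $p\leq m$, the root is $t_0$, and the parent $s_i$ of $t_i$ precedes $t_i$. We call its vertices {\em roles} and we call the edge $s_it_i$ {\em step $i$}. A role is {\em open at time $i$} if it is one of $t_0,\ldots,t_i$ and has a child among $t_{i+1},\ldots,t_p$.

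\begin{observation}\label{obs:dfs}
Every rooted tree with at most $m$ edges has a depth-first order in which at most $1+\log(m+1)$ roles are open at any time.
\end{observation}

\begin{proof}
At every vertex, visit last a child with the largest subtree. A role other than $t_i$ which is open at time $i$ is an ancestor of $t_i$ at which the path towards $t_i$ continues to a child that is not the last one. At each such ancestor, the order of the subtree drops by a factor of at least two.
\end{proof}

Assign to every role a {\em side}, $X$ or $Y$, so that $t_0$ has side $X$ and no two adjacent roles have side $Y$. A step is {\em ordinary} if its ends have different sides, and {\em special} otherwise. Let $p_1$ and $p_2$ be the numbers of ordinary and special steps. We call the tree a {\em pattern} if the following hold.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} At most $Q$ roles are open at any time.
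\item\label{P2} If one of the two kinds of steps occurs, then it occurs at least $m/Q$ times. Moreover, if step $l$ is its last occurrence and $0\leq i<l$, then at least $(l-i)/Q$ of the steps $i+1,\ldots,l$ are of this kind.
\end{enumerate}

A {\em host} for the pattern has two disjoint finite sets of {\em nodes}, $X$ and $Y$. Every node $x$ has a {\em label} and an integer {\em capacity} $n(x)\in[k,2k]$. The host has two {\em pools} of edges. The {\em ordinary pool} is a bipartite multigraph between $X$ and $Y$ in which each node $x$ has degree $p_1n(x)$. The {\em special pool} is a directed multigraph on $X$, possibly with loops, in which each $x$ has in-degree and out-degree $p_2n(x)$. A {\em move} is an arc of the special pool, or an edge of the ordinary pool with one of its two directions. Every move {\em carries} a set of one or two labels. Finally, $n(x)$ {\em tokens} start at each $x\in X$, and each of them initially {\em holds} one or two labels. We require the following.
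\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} At most $Q$ moves go from any given node to any given node.
\item\label{H2} No move leaving a node $x$ carries the label of $x$. Any other label is carried by at most $Q$ moves leaving $x$, is carried by at most $Q$ moves entering $x$, and is initially held by at most $Q$ tokens starting at $x$.
\item\label{H3} Each label $w$ is the label of at most $Q$ nodes. The number of moves carrying $w$ plus the number of tokens initially holding $w$ is at most $Qkm$.
\end{enumerate}

In a {\em routing}, each token maps every role to a node on its side, with $t_0$ mapped to its starting node. For each step $i$, the token takes a move of the corresponding pool from the image of $s_i$ to the image of $t_i$. Every edge of the pools has to be used exactly once in total. The routing is {\em rainbow} if, for each token, its initial set of labels and the sets carried by its moves are pairwise disjoint.

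In our applications, labels are vertices of $G$, nodes arise by splitting vertices, and tokens become copies of $T$. The next lemma is proved in Section~\ref{sec:route}.

\begin{lemma}\label{lem:route}
There is an absolute constant $C_0$ such that if $Q\geq C_0\log(2km)$, then every host for a pattern has a rainbow routing.
\end{lemma}

Note that $\log(2km)=1+30\log Q+\log m$. Hence, if $k$ is at least a sufficiently large constant times $(\rho+\log m)^{30}$, then
\begin{equation}\label{eq:Q}
Q/\rho\ \text{ and }\ Q/\log(2km)\ \text{ exceed any prescribed constant.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
Root $T$ anywhere, order it by Observation~\ref{obs:dfs}, and assign sides according to its bipartition. All $m$ steps are ordinary. Let $\delta$ be the minimum degree of $G$ and let $k=\lfloor\delta/(2m)\rfloor$. For large $C$ we have~\eqref{eq:Q}, and $T$ is a pattern.

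In the bipartite case let $H=G$, each vertex being its own label. Otherwise, take an Eulerian orientation of $G$. Let $H$ have two vertices $v^+,v^-$ labeled $v$ for each $v\in V(G)$, and an edge $u^+v^-$ for each arc $uv$. In both cases $H$ is bipartite and its degrees are multiples of $m$ which are at least $km$. Split each vertex into nodes $x$ with the same label and with degrees $mn(x)$, where $k\leq n(x)\leq2k$. The result is the ordinary pool, and the special pool is empty. A move carries the label of the node it enters, and a token initially holds the label of its starting node.

Conditions \ref{H1} and \ref{H2} hold because $G$ is simple. Condition \ref{H3} follows from~\eqref{eq:Q}, as the degrees of $G$ are at most $4\rho km$. In a rainbow routing each token traces a copy of $T$ in $G$, and these copies partition $E(G)$.
\end{proof}

\section{Decomposition of highly edge-connected graphs}\label{sec:conn}

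We now derive Theorem~\ref{thm:conn} from Lemma~\ref{lem:route}. The residues of the degrees are absorbed by leaves of $T$ or by its vertices of degree two, and this is the purpose of the special steps. The use of orientations and factors with prescribed residues follows Merker~\cite{Mer}, and the separate treatment of leaves and vertices of degree two follows Hasanvand~\cite{Has}. We need four known results.

\begin{theorem}\label{thm:tools}
Let $a$ and $q$ be positive integers.
\begin{enumerate}[label=(\roman*)]
\item\label{T1} {\rm (Nash-Williams~\cite{NW}, Tutte~\cite{Tut})} Every $2q$-edge-connected graph has $q$ edge-disjoint spanning trees.
\item\label{T2} {\rm (\cite[Lemma 2.4]{Mer})} A graph with $4aq$ edge-disjoint spanning trees has a spanning $q$-edge-connected subgraph in which each vertex $v$ has degree less than $d(v)/a$.
\item\label{T3} {\rm (Lov\'asz, Thomassen, Wu, Zhang~\cite{LTWZ})} If $G$ is $(3q-2)$-edge-connected and $f:V(G)\to\mathbb Z$ has sum congruent to $e(G)$ modulo $q$, then $G$ has an orientation with out-degrees congruent to $f$ modulo $q$.
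\item\label{T4} {\rm (\cite[Lemma 4.1]{Mer})} Let $G$ be a $(3q-2)$-edge-connected bipartite graph with classes $V_1,V_2$ and with even degrees on $V_1$. If $f:V_2\to\mathbb Z$ has sum congruent to $e(G)/2$ modulo $q$, then $G$ has a subgraph which contains exactly half of the edges at each vertex of $V_1$ and has degrees congruent to $f$ modulo $q$ on $V_2$.
\end{enumerate}
\end{theorem}

Throughout this section, $\alpha=10^{-4}$.

\begin{lemma}\label{lem:color}
There is an absolute constant $C_2$ with the following property. Let $m=m_1+m_2+1$ for integers $m_1\geq3m/4$ and $m_2\geq m/500$. Every $C_2m$-edge-connected graph $G$ of size divisible by $m$ has an orientation and a red, blue and green coloring of its arcs such that, for each vertex $v$,
\begin{enumerate}[label=(\alph*)]
\item\label{Ca} there are $m_1\nu(v)$ red, $m_2\nu(v)$ blue and $\nu(v)$ green arcs leaving $v$, where $\nu(v)\geq0.45\,d(v)/m$;
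\item\label{Cb} the red in-degree of $v$ is divisible by $m_1$, and its blue in-degree is even if $m_2$ is even;
\item\label{Cc} the red and the blue in-degree of $v$ are both at least $\alpha d(v)/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
All degrees $d(v)$ are taken in $G$, so $d(v)\geq C_2m$. Let $(V_1,V_2)$ be a maximum cut, and let $G'$ consist of the edges across it. By maximality, $G'$ contains at least half of the edges of every cut of $G$. By Theorem~\ref{thm:tools}\ref{T1} and \ref{T2}, for large $C_2$ it has the following edge-disjoint spanning subgraphs:
\begin{itemize}
\item $W_0,W_1,W_2$, which are $3m$-edge-connected with degrees at most $\alpha d(v)$;
\item $W_1',W_2'$, which are $4$-edge-connected with degrees at most $\alpha d(v)/m$.
\end{itemize}
For $i=1,2$, we may assume that $W_i$ and $W_i'$ have even degrees on $V_i$. To achieve this, first choose each of them with half of the allowed degree, together with a separate connected spanning subgraph obeying the same bound. Then add one edge of the latter at each vertex of $V_i$ of odd degree.

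The remaining edges of $G'$ can be partitioned into $1/\alpha$ classes whose degrees at any vertex differ by at most one, by splitting vertices and applying K\H{o}nig's edge-coloring theorem. Let $L_1,L_2,L_1',L_2'$ be four of the classes. Their degrees lie between $\alpha d(v)/4$ and $2\alpha d(v)$.

For $i=1,2$, orient $W_i,W_i',L_i,L_i'$ away from $V_i$. Orient each of $G[V_1]$, $G[V_2]$ and the rest of $G'-E(W_0)$ so that in-degrees and out-degrees differ by at most one. Finally, use Theorem~\ref{thm:tools}\ref{T3} to orient $W_0$ so that the total out-degree of each $v$ is a multiple $m\nu(v)$ of $m$. It is at least $(1-13\alpha)d(v)/2-1\geq0.45\,d(v)$.

In each $G[V_i]$, color red a number of arcs divisible by $m_1$, leaving fewer than $m_1$ arcs. Color these blue, except for one green arc if their number is odd. Color $L_i$ red and $L_i'$ blue, which gives~\ref{Cc}. At each $v\in V_i$, half of the arcs of $W_i$ will be red and half blue, while half of the arcs of $W'_i$ will be blue and half green. So far, the numbers of red, blue and green arcs leaving $v$ to which we are committed are at most
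\[
0.3\,d(v)\leq m_1\nu(v),\qquad m+3\alpha d(v)\leq m_2\nu(v),\qquad 1+\alpha d(v)/m\leq\nu(v),
\]
respectively. We can therefore color the other arcs leaving $v$ so that~\ref{Ca} holds.

It remains to choose the halves. However we do it, the number of red arcs entering vertices of $V_2$ is $m_1\sum_{v\in V_1}\nu(v)$, minus the number of red arcs in $G[V_1]$, plus the number of red arcs in $G[V_2]$. This is divisible by $m_1$. Hence Theorem~\ref{thm:tools}\ref{T4} gives a red half of $W_1$ for which all red in-degrees on $V_2$ are divisible by $m_1$. If $m_2$ is even, the same count shows that the number of blue arcs entering vertices of $V_2$ is even, and we choose the blue half of $W_1'$ to make all blue in-degrees on $V_2$ even. If $m_2$ is odd, we choose it arbitrarily. We treat $V_1$ in the same way with $W_2$ and $W_2'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
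By Theorem~\ref{thm:BT}, we may assume that $m$ exceeds any given constant. Let $G$ have minimum degree $\delta$ and maximum degree $\Delta$, and put $k=\lfloor\alpha\delta/(4m)\rfloor$. Then $\Delta\leq10^5\rho km$, and for large $C$ we have~\eqref{eq:Q}.

We first construct the pattern. Let $T$ have $\ell$ leaves. We choose a class $B$ of its bipartition, a leaf $z_0\in B$, and at least $m/20-1$ {\em candidates} in $B$.
\begin{itemize}
\item {\em Case 1: $\ell\geq m/10$.} Let $B$ contain at least half of the leaves. The candidates are the leaves in $B$ other than $z_0$.
\item {\em Case 2: $\ell<m/10$.} Let $B$ contain a leaf. The candidates are the vertices of degree two in $B$. The degrees in $B$ sum to $m$, and the degrees different from two in $T$ sum to at most $4\ell$, so there are at least $0.3m$ candidates.
\end{itemize}
Root $T-z_0$ at the neighbor of $z_0$, order it by Observation~\ref{obs:dfs}, and select every tenth candidate. Take an initial segment of the order which maximizes the number of its selected vertices minus $1/400$ of its length. Let $Z$ be the set of selected vertices in this segment. Then $m/500\leq|Z|\leq m/10$, and every final part of the segment has at least a $1/400$ fraction of its vertices in $Z$.

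Give side $Y$ to the vertices of $B\setminus Z$ and side $X$ to all other vertices. In Case~2, also delete each $z\in Z$ and join its parent to its only child, which immediately follows $z$ in the order. In both cases, the special steps correspond to the vertices of $Z$. They satisfy~\ref{P2} by the choice of $Z$. The ordinary steps satisfy~\ref{P2} since no two special steps are consecutive. Thus we have a pattern. Put $m_2=|Z|$ in Case~1 and $m_2=2|Z|$ in Case~2. The number of ordinary steps is $m_1=m-m_2-1\geq3m/4$.

Next we construct the host. Apply Lemma~\ref{lem:color}. For each vertex $v$, create nodes of $X$ labeled $v$ whose capacities lie in $[k,2k]$ and sum to $\nu(v)$. Distribute the arcs leaving $v$ so that a node $x$ gets $m_1n(x)$ red, $m_2n(x)$ blue and $n(x)$ green arcs. Similarly, by \ref{Cb} and \ref{Cc}, we can distribute the red arcs entering $v$ among nodes $y\in Y$ labeled $v$, so that $y$ gets $m_1n(y)$ of them and $k\leq n(y)\leq 2k$. The red arcs, regarded as undirected edges, form the ordinary pool, and an ordinary move carries the label of the node it enters. Each green arc at $x$ gives a token starting at $x$ and holding the two ends of that arc.

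The blue arcs define an undirected bipartite graph between $X$ and $V(G)$. In Case~1, replace each of its edges by two opposite arcs. In Case~2 its degrees are even, and we give it an Eulerian orientation. Now each $x\in X$ has in-degree and out-degree $|Z|n(x)$, and each $w\in V(G)$ has in-degree equal to its out-degree and at least $km/2$. Independently at each $w$, pair the incoming arcs with the outgoing arcs uniformly at random. A pair $x\to w\to x'$ becomes a special arc from $x$ to $x'$. In Case~1, it carries $w$ and represents only the edge of $G$ corresponding to $x\to w$. In Case~2, it carries $w$ and the label of $x'$, and represents both edges. Every blue edge is represented exactly once.

Fix a node $x$ and a vertex $u$. As $G$ is simple, the number of special arcs from $x$ to nodes labeled $u$ is a sum of at most $km/5$ independent indicators, each of mean at most $2/(km)$. It exceeds $Q/2$ with probability at most $e^{2-Q/2}$. Each such number depends on at most $\Delta$ pairings, and each pairing affects at most $\Delta^2$ of the numbers. By~\eqref{eq:Q} and the Local Lemma~\cite{AS}, we can choose the pairings so that none of them exceeds $Q/2$.

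Together with the simplicity of $G$, this gives \ref{H1} and \ref{H2}. In particular, in Case~2 the ends of a special arc have different labels, because it represents two different edges at $w$. The moves carrying a label $w$ and the tokens initially holding it correspond to distinct edges of $G$ at $w$, and $w$ labels at most $2\Delta/(km)$ nodes. So \ref{H3} follows from~\eqref{eq:Q}.

By Lemma~\ref{lem:route}, there is a rainbow routing. Each token, with its green edge and the edges represented by its moves, gives a copy of $T$. In this copy, $z_0$ is mapped to the head of the green arc, and each $z\in Z$ to the vertex $w$ at which the corresponding special arc was formed. These copies partition $E(G)$.
\end{proof}

\section{Proof of Lemma~\ref{lem:extract}}\label{sec:extract}

A {\em balanced signing} of a multigraph is a map $\sigma$ from its edges to $\{-1,1\}$ with sum zero at every vertex. We regard a test as a vector indexed by all edges, vanishing away from its vertex. We start by handling the tests alone. The argument combines the dimension count of Beck and Fiala~\cite{BF} with an exponential potential of the kind used by Levy, Ramadas and Rothvoss~\cite{LRR}. Keeping a separate potential at each vertex makes the bound independent of the order of the graph.

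\begin{lemma}\label{lem:local}
Let $F$ be a bipartite multigraph whose degrees are even and at most $D$, with at most $N$ tests at each vertex. Then $F$ has a balanced signing $\sigma$ with $|a\cdot\sigma|\leq4\sqrt{D\ln(2N)}+22$ for every test $a$.
\end{lemma}

\begin{proof}
We may assume that every vertex has a test. Let $\mathcal A_v$ consist of the tests at $v$ and their negatives, and let $\lambda=\sqrt{\ln(2N)/D}$. For $x\in[-1,1]^{E(F)}$, let $x_v$ be its restriction to the edges at $v$ and put
\[
\Phi_v(x)=\sum_{a\in\mathcal A_v}\exp\big(\lambda\,a\cdot x-3\lambda^2\|x_v\|^2\big),
\]
where the norm is Euclidean. We start with $x=0$ and keep all vertex sums equal to zero. Call an edge {\em live} if its coordinate is not $\pm1$, and a vertex {\em busy} if it has at least $12$ live edges. Since the degrees are even, no vertex has exactly one live edge.

Suppose that some edge is live. Consider the vectors $y\in[-1,1]^{E(F)}$ which have zero vertex sums, agree with $x$ outside the live edges, and satisfy $\Phi_v(y)\leq\Phi_v(x)$ for every busy $v$. They form a nonempty compact set. Choose $y$ in it with maximum norm. We claim that $y$ has fewer live edges than $x$.

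Suppose not. We look for a nonzero vector $z$ supported on the live edges, with zero vertex sums. At a busy vertex $v$ with $b$ live edges, let $\omega_a$ be the term of $\Phi_v(y)$ indexed by $a$, divided by $\Phi_v(y)$. The positive semidefinite form $\sum_a\omega_a(a\cdot z)^2$ on these $b$ coordinates has trace at most $b$, so at most $b/4$ of its eigenvalues exceed $4$. We require $z_v$ to be orthogonal to the corresponding eigenvectors, to $y_v$, and to $\sum_a\omega_aa$. With the vertex sum, this makes at most $3+b/4\leq b/2$ equations at $v$.

Any other vertex incident with live edges has one equation and at least two live edges. Thus there are no more equations than live edges. One of the vertex sums is redundant because $F$ is bipartite, so $z$ exists. For busy $v$ with $z_v\neq0$, we have
\[
\frac{\Phi_v(y+\theta z)}{\Phi_v(y)}
=\sum_a\omega_a\exp\big(\theta\lambda\,a\cdot z-3\theta^2\lambda^2\|z_v\|^2\big)
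\leq1-\theta^2\lambda^2\|z_v\|^2+O(|\theta|^3)
\]
as $\theta\to0$. If $z_v=0$, then $\Phi_v$ does not change. Hence, for small $\theta>0$, both $y+\theta z$ and $y-\theta z$ lie in our set. One of them has larger norm than $y$, a contradiction.

We replace $x$ by $y$ and repeat until no edge is live. At the first moment when a vertex $v$ is not busy, we still have $\Phi_v(x)\leq2N$. Hence $|a\cdot x|\leq\ln(2N)/\lambda+3\lambda D=4\sqrt{D\ln(2N)}$ for its tests. Afterwards, at most $11$ coordinates at $v$ change, each by at most $2$.
\end{proof}

To control small sets as well, we treat short cycles separately. Random alternating signs on short cycles were used for degree-preserving sparsification in~\cite{CGP}, and the use of the Local Lemma on connected sets follows Bilu and Linial~\cite{BL}.

\begin{lemma}\label{lem:sign}
In Lemma~\ref{lem:local}, suppose that $N\geq\max(D,4)$. Then there is a balanced signing $\sigma$ such that $|a\cdot\sigma|=O(\sqrt D\log N)$ for every test $a$, and the sum of $\sigma$ over $F[S]$ has absolute value $O(|S|\sqrt D\log N)$ whenever $|S|\leq N$. The implied constants are absolute.
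\end{lemma}

\begin{proof}
Let $g=2\lceil\log N\rceil$. Remove a maximal family of edge-disjoint cycles of length at most $g$, counting two parallel edges as a cycle. The remaining graph has even degrees and girth greater than $g$, and we sign it by Lemma~\ref{lem:local}. A graph of such girth and of minimum degree at least three has more than $N$ vertices. So the remaining graph has at most $2|S|$ edges in any set $S$ with $|S|\leq N$.

The removed cycles are even. Give each of them one of its two alternating signings, uniformly and independently. Let $\tau=c\sqrt D\log N$ for a large constant $c$. For a test at $v$, define a bad event with {\em support} $\{v\}$: the cycles contribute more than $\tau$ to the test in absolute value. For a set $S$ which is connected in $F$, define a bad event with support $S$: the cycles contribute more than $\tau|S|$ in absolute value to the sum over $F[S]$.

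For an event with support of size $s$, the absolute contribution of each cycle is at most $g$, and these absolute contributions sum to at most $Ds$. By Hoeffding's inequality, its probability is at most $2\exp(-\tau^2s/(2gD))\leq N^{-11s}$. It is mutually independent of the events whose supports avoid all the cycles meeting its own support, and these cycles have at most $sN^2$ vertices. A vertex lies in the supports of at most $(eN)^{s'}+N\leq N^{3s'}$ events with support of size $s'$.

Give weight $N^{-10s}$ to each event with support of size $s$. The events on which it may depend have total weight at most $sN^2\sum_{s'\geq1}N^{-7s'}\leq s/2$. Since $N^{-11s}\leq N^{-10s}e^{-s}$, the general Local Lemma~\cite{AS} gives an outcome with no bad event. For a disconnected set $S$, we sum over the components of $F[S]$.
\end{proof}

It remains to round one binary digit at a time, as in~\cite{LSV}.

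\begin{proof}[Proof of Lemma~\ref{lem:extract}]
Choose $b$ with $2^b\geq N$. The constant vector $2^b/R$ on $E(F)$ has integer vertex sums. The incidence matrix of $F$ is totally unimodular, so we can round each entry up or down without changing these sums. After dividing by $2^b$, we obtain $z_b\in[0,1]^{E(F)}$ with vertex sums $n(v)$, whose entries are multiples of $2^{-b}$. Compared with the constant vector $1/R$, the error is at most $1$ on each test and at most $|S|$ on each $F[S]$.

Let $j\geq1$, and suppose that $z_j\in[0,1]^{E(F)}$ has vertex sums $n(v)$ and that $2^jz_j$ is integral. The edges on which $2^jz_j$ is odd form a subgraph whose degrees are even and at most $\min(N,2^{j+1}k)$. Let $\sigma$ be its signing from Lemma~\ref{lem:sign}, extended by zero. Then $z_{j-1}=z_j+2^{-j}\sigma$ has the same properties with $j-1$ in place of $j$. The additional error is $O(2^{-j/2}\sqrt k\log N)$ on each test, and $|S|$ times as much on $F[S]$ for $|S|\leq N$. These errors form a geometric series, and $z_0$ is the indicator vector of the required subgraph.
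\end{proof}

\section{Proof of Lemma~\ref{lem:route}}\label{sec:route}

By taking $C_0$ large, we may assume that $Q$ and $Q/\log(2km)$ exceed any given constant. Recall that $k=Q^{30}$, and set
\begin{gather*}
\beta=Q^{-2},\qquad\gamma=Q^{-4},\qquad\eps=Q^{-14},\qquad\kappa=(1-8\beta)^{-1},\\
r=\lfloor Q\rfloor,\qquad h=k/Q^6,\qquad M=Q^{14}m,\qquad N=(km)^5.
\end{gather*}
When we take subgraphs of the special pool, we regard it as a bipartite multigraph between a tail copy and a head copy of $X$.

We perform the steps in order, for all tokens at once. Time $i$ is the moment after step $i$. A token {\em receives} the labels carried by its move and holds them from then on. Used edges are deleted from the pools. Each step will use a subgraph with degrees $n(x)$, so a pool with $R$ remaining steps has degrees $Rn(x)$.

Once a role $t$ has been embedded, the {\em station} $(t,x)$ consists of the $n(x)$ tokens which map $t$ to the node $x$. It is {\em open} while $t$ is open. For a set $U$ of tokens, the {\em density} of $U$ in a station is the fraction of its members that lie in $U$. The station is {\em $U$-rich} if this density exceeds $\beta$.

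For a station $\pi$ and a label $w$, let $c(\pi,w)$ be the number of members of $\pi$ which received $w$ in a step at the start of which $\pi$ was open. Let $U_0(w)$ be the set of tokens holding $w$. For $j\geq1$, let $U_j(w)$ be the union of all stations $\pi$, open or not, with $c(\pi,w)\geq jh$. We call the sets $U_j(w)$, $j\geq0$, {\em tracked}. They grow with time, and $U_1(w)\supseteq U_2(w)\supseteq\cdots$. We need to keep the densities of $U_0(w)$ small; they are the analogue of the conflict ratios of~\cite{BHLMT,BHLT}. The other tracked sets identify the tokens which should preferably stay away from $w$.

For a token $P$, a label $w$ and a move $e$, define the weights
\[
u_P(w)=\mathbf 1[P\text{ holds }w]+\frac1h\sum_{\pi\ni P}c(\pi,w),
\qquad
u_P(e)=\min\Big\{1,\sum_{w\text{ carried by }e}u_P(w)\Big\}.
\]
If $P\in U_j(w)$ for some $j$, then $u_P(w)\geq1$. By~\ref{P1}, the sum $\sum_wu_P(w)$, which is initially at most $2$, grows in one step by at most
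\begin{equation}\label{eq:growth}
2+Q\cdot4k/h\leq5Q^7.
\end{equation}
We have $|U_0(w)|\leq Qkm$ by~\ref{H3}, and each reception of $w$ is counted by at most $Q$ stations. Thus at most $Q^2km/h$ stations contribute to $U_1(w)$, and every tracked set $U$ satisfies
\begin{equation}\label{eq:size}
|U|\leq2Q^8km.
\end{equation}

We now specify what we require of step $i$. Let $F$ be its pool and $R$ the number of remaining steps of this pool, including step $i$. We choose a subgraph $F'\subseteq F$ with degrees $n(x)$. Then, at each node $x$ on the side of $s_i$, we match the members of $(s_i,x)$ with the moves of $F'$ leaving $x$. Below, $F$, the weights and the tracked sets are taken at time $i-1$.

A member $P$ of $(s_i,x)$ is {\em barred} from a move leaving $x$ if the move carries a label $w$ such that either $P\in U_0(w)$, or $P\in U_j(w)$ for some $j\geq1$ for which $(s_i,x)$ is not $U_j(w)$-rich. The requirements are as follows.
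\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} No token takes a move from which it is barred.
\item\label{R2} For each token $P$ and node $x$, the sum of $u_P$ over the moves of $F'$ leaving $x$ is within $\eps k$ of $1/R$ times the same sum for $F$. Moreover, $e(F'[S])\geq e(F[S])/R-\eps k|S|$ whenever $|S|\leq2M$.
\item\label{R3} Let $U$ be tracked and let $f(x)$ be its density in $(s_i,x)$. The density of $U$ in each new station $(t_i,v)$ is at most $\kappa\bar f(v)+3\eps$, where $\bar f(v)$ is the average of $f$ at the tails of the moves of $F$ entering $v$.
\item\label{R4} No number $c(\pi,w)$ grows by more than $Q^3$ in this step.
\end{enumerate}

If all steps satisfy~\ref{R1}, the result is a rainbow routing. Assume that steps $1,\ldots,i-1$ satisfy all four requirements. We establish four claims about the process up to time $i-1$, and then perform step $i$.

\begin{claim}\label{cl:row}
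In a pool with $R\geq1$ remaining steps, the sum of $u_P$ over the moves leaving $x$ is at most $\eps Q^2kR$, for every token $P$ and node $x$.
\end{claim}

\begin{proof}
Let $b_j$ be this sum and $R_j$ the number of remaining steps of the pool at time $j$. By~\ref{H2}, we have $b_0\leq2Q$. By~\ref{H2} and~\eqref{eq:growth}, the change of weights in one step adds at most $5Q^8\leq\eps k$ to the sum. Using~\ref{R2} if step $j$ uses this pool, and $R_j=R_{j-1}$ otherwise, we obtain
\[
\frac{b_j}{R_j}\leq\frac{b_{j-1}}{R_{j-1}}+\frac{2\eps k}{R_j}.
\]
By~\ref{P2}, the sum of $1/R_j$ over all $j\geq 0$ with $R_j\geq1$ is at most $Q(1+\ln m)\leq Q^2/2$. The claim follows.
\end{proof}

For a set $S$ of nodes, let $\Gamma(S)$ be the set of nodes $v$ such that, in some pool and at some time so far, more than a $\gamma$ fraction of the moves entering $v$ came from $S$. Clearly $\Gamma$ is monotone under inclusion. It is important that a single set $\Gamma(S)$ accounts for all times, since a role may have many children.

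\begin{claim}\label{cl:gamma}
If $|S|\leq M$, then $|\Gamma(S)|\leq|S|/(2Q)$.
\end{claim}

\begin{proof}
We first show that a pool $F$ with $R\geq1$ remaining steps satisfies
\begin{equation}\label{eq:sparse}
e(F[A])\leq Q^{-12}kR|A|\qquad\text{for }|A|\leq2M.
\end{equation}
At time $0$, conditions \ref{H1} and \ref{P2} give $e(F[A])\leq2QM|A|\leq2\eps kR|A|$. By~\ref{R2}, a step which reduces the number of remaining steps to $R$ increases the ratio $e(F[A])/(kR|A|)$ by at most $\eps/R$. So this ratio stays below $\eps(3+\ln m)\leq Q^{-12}$.

Now let $S\neq\emptyset$. Fix a pool and an integer $a\geq0$, and consider the times at which $2^a\leq R<2^{a+1}$. Let $F_0$ be the pool at the first of them. A node put in $\Gamma(S)$ by this pool at one of these times is entered by more than $\gamma k2^a$ moves of $F_0$ from $S$. Let $S'$ be any set of at most $|S|$ such nodes. An edge gives at most two moves, so~\eqref{eq:sparse} yields
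\[
\gamma k2^a|S'|\leq2\cdot Q^{-12}k2^{a+1}\cdot2|S|.
\]
Thus $|S'|\leq8Q^{-8}|S|<|S|$, and there are at most $8Q^{-8}|S|$ such nodes altogether. There are at most $2(1+\log m)\leq Q$ choices of the pool and of $a$.
\end{proof}

Let $U$ be tracked. When a token joins $U$ in some step, we {\em charge} it to each of its stations which is open at the start of that step or is created in that step. A token which lies in $U$ at time $0$ is charged to its station for $t_0$. Let $S(U)$ be the set of nodes $x$ such that more than $\gamma n(x)$ tokens have been charged to some station $(t,x)$. By~\ref{P1} and~\eqref{eq:size},
\begin{equation}\label{eq:S}
|S(U)|\leq\frac{(Q+1)|U|}{\gamma k}\leq\frac{2Q^5|U|}k\leq\frac M2.
\end{equation}

\begin{claim}\label{cl:disperse}
For every tracked set $U$, there is a set $K(U)$ of at most $2|S(U)|$ nodes which contains $x$ whenever a station $(t,x)$ has been open and $U$-rich at some time so far. If $|S(U)|\leq Q$, we can take $K(U)=S(U)$.
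\end{claim}

\begin{proof}
Put $K_0=S(U)$ and $K_{b+1}=S(U)\cup\Gamma(K_b)$. By Claim~\ref{cl:gamma} and~\eqref{eq:S}, this is an increasing sequence of sets of size at most $2|S(U)|$. Its union $K=K(U)$ satisfies $\Gamma(K)\subseteq K$. If $|S(U)|\leq Q$, then $\Gamma(K_0)$ is empty and $K=S(U)$.

Let $t$ be open at time $j$. Let $q_0,\ldots,q_a=t$ be the final part of the path from the root to $t$, where $a$ is the smaller of $r$ and the depth of $t$. For $b<a$, let $g_b(x)$ be the density of $U$ in $(q_b,x)$ just before $q_{b+1}$ is embedded. Let $g_a(x)$ be the density of $U$ in $(t,x)$ at time $j$.

Each $q_b$ is open from its embedding until the time at which $g_b$ is measured. So a token counted by $g_{b+1}(x)$ either was in $U$ before $q_{b+1}$ was embedded, or has been charged to $(q_{b+1},x)$. By~\ref{R3},
\begin{equation}\label{eq:rec}
g_{b+1}(x)\leq\kappa\bar g_b(x)+3\eps+\gamma\qquad\text{for }x\notin S(U),
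\end{equation}
where the average refers to the pool from which $q_{b+1}$ was embedded, at that time.

If $q_0$ is the root, all tokens counted by $g_0$ have been charged to their stations for $q_0$, so $g_0\leq\gamma$ outside $K$. In this case let $O_0=\emptyset$. Otherwise $a=r$, and we let $O_0=\{x:g_0(x)>\gamma\}$, so that $|O_0|\leq|U|/(\gamma k)\leq M$. Put $O_{b+1}=\Gamma(O_b)$. Since $(2Q)^r>M$, Claim~\ref{cl:gamma} gives $O_a=\emptyset$ in both cases.

We show by induction that $g_b\leq\theta_b:=\kappa^b(4b+1)\gamma$ outside $K\cup O_b$. This holds for $b=0$. A node $x\notin K\cup O_{b+1}$ lies in neither $\Gamma(K)$ nor $\Gamma(O_b)$. Thus at most a $2\gamma$ fraction of the moves entering it come from $K\cup O_b$, and $\bar g_b(x)\leq\theta_b+2\gamma$. Now~\eqref{eq:rec} gives $g_{b+1}(x)\leq\kappa(\theta_b+4\gamma)\leq\theta_{b+1}$. Finally, $\kappa^r\leq2$, so outside $K$ we have $g_a\leq10Q\gamma\leq\beta$.
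\end{proof}

\begin{claim}\label{cl:column}
For every label $w$, the set $U_r(w)$ is empty. Moreover, an open station $(t,x)$ can be $U_0(w)$-rich only if $w$ is the label of $x$.
\end{claim}

\begin{proof}
Write $U_j=U_j(w)$ and let $j\geq1$. Call a reception of $w$ {\em forced} if the token was already in $U_j$ at the start of the step. By~\ref{R1}, the token then moved from an open $U_j$-rich station, so its move left a node of $K(U_j)$. No move is used twice. By~\ref{H2}, Claim~\ref{cl:disperse} and~\eqref{eq:S}, the number of forced receptions is therefore at most
\[
Q|K(U_j)|\leq4Q^6|U_j|/k.
\]

Consider a station $\pi$ with $c(\pi,w)\geq(j+1)h$. At the end of the step in which $c(\pi,w)$ first reached $jh$, it was at most $jh+Q^3$ by~\ref{R4}. From then on, all members of $\pi$ were in $U_j$. Hence $c(\pi,w)$ counts at least $h-Q^3\geq h/2$ forced receptions. A reception is counted by at most $Q$ stations, and a station has at most $2k$ members. So
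\[
|U_{j+1}|\leq2k\cdot\frac{2Q}h\cdot\frac{4Q^6|U_j|}k=\frac{16Q^{13}}k|U_j|\leq\frac{|U_j|}2.
\]
By~\eqref{eq:size}, we have $|U_1|<2^{r-1}$, so $U_r$ is empty.

It follows that $c(\pi,w)<rh\leq k/Q^5$ for every station $\pi$. Suppose that $x$ is not labeled $w$, and consider the charges for $U_0$ to a station $(t,x)$. By~\ref{H2}, at most $Q$ of them are made when the station is created. Their total number is thus at most $Q+k/Q^5\leq\gamma k$. Hence all nodes of $S(U_0)$ are labeled $w$, and $|S(U_0)|\leq Q$ by~\ref{H3}. The second assertion now follows from Claim~\ref{cl:disperse}.
\end{proof}

We are ready to perform step $i$. We first choose $F'$ by applying Lemma~\ref{lem:extract} to $F$ with two kinds of tests.
\begin{itemize}
\item At each node $x$ and for each token $P$, we take the function $u_P$ on the moves leaving $x$. These moves carry at most $4km$ labels, and a label has positive weight for at most $Qkm(1+2kQ)$ tokens. So at most $N/2$ of these tests are nonzero.
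\item At each node $v$ on the side of $t_i$ and for each tracked set $U$, we take the function assigning to a move from $x$ to $v$ the density of $U$ in $(s_i,x)$. These stations have at most $4k^2m$ members in total. By~\eqref{eq:growth} and Claim~\ref{cl:column}, a token lies in at most $10Q^8m$ tracked sets. So again at most $N/2$ tests are nonzero.
\end{itemize}
For the special pool, the first kind is placed at tail copies and the second at head copies. Since $2M\leq N$ and $C_1\sqrt k\log N\leq Q\sqrt k=\eps k$, the resulting subgraph $F'$ satisfies~\ref{R2}, and the error in every test is at most $\eps k$.

Next we choose the matchings. Fix a node $x$ on the side of $s_i$ and write $n=n(x)$. Form a bipartite graph between the $n$ members of $(s_i,x)$ and the $n$ moves of $F'$ leaving $x$, joining the pairs which are not barred.

A token $P$ is barred only from moves $e$ with $u_P(e)=1$. By Claim~\ref{cl:row} and~\ref{R2}, there are at most $\eps(Q^2+1)k\leq\beta n$ of these. Conversely, let $w$ be carried by a move leaving $x$. It is not the label of $x$, so by Claim~\ref{cl:column} at most $\beta n$ members of the station hold it. As the sets $U_j(w)$ with $j\geq1$ are nested, at most $\beta n$ further members are barred because of $w$. A move carries at most two labels. Hence every vertex of our bipartite graph has at most $4\beta n$ non-neighbors on the other side, and there is a perfect matching by Hall's theorem.

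Choose one uniformly at random, independently for each $x$. This ensures~\ref{R1}. A given token $P$ gets a given move $e$ with probability at most $\kappa/n$. Indeed, in a matching containing $Pe$, there are at least $n-1-8\beta n$ other pairs $P'e'$ for which we may switch to $Pe'$ and $P'e$. The new matching does not contain $Pe$, and it determines the old one.

Let $U$, $f$ and $v$ be as in~\ref{R3}. By the corresponding test, the expected number of tokens of $U$ arriving at $v$ is at most $\kappa(n(v)\bar f(v)+\eps k)$. So~\ref{R3} holds unless this number exceeds its expectation by more than $\eps k$. It is a sum of independent contributions, one for each tail node. By~\ref{H1}, the ranges of these contributions are at most $Q$ each, and they sum to at most $2k$. By Hoeffding's inequality, the probability of failure is at most $\exp(-\eps^2k/Q)=e^{-Q}$. Failure is possible only if the test is nonzero, which leaves at most $N$ sets $U$ for each $v$.

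Now let $\pi$ be an open station and $w$ a label. By~\ref{H2}, the increase of $c(\pi,w)$ is a sum of independent contributions in $[0,Q]$, one for each node $x$. Each member of $\pi$ receives $w$ with probability at most $Q\kappa/k$, so the expected increase is at most $3Q$. By Chernoff's bound, the increase exceeds $Q^3$ with probability at most $e^{6-Q^2}\leq e^{-Q}$. This event depends on the matching at $x$ only if $(s_i,x)$ meets $\pi$ and some move of $F'$ leaving $x$ carries $w$.

Each bad event depends on at most $2k$ matchings. Each matching affects at most $2kN$ events of the first kind and at most $2k\cdot Q\cdot4k$ of the second. Thus each event is mutually independent of all but at most $N^2$ others. Since $e(N^2+1)e^{-Q}\leq1$, the Local Lemma gives matchings satisfying \ref{R3} and \ref{R4}. This completes step $i$, and Lemma~\ref{lem:route} follows by induction.\qed

\end{document}
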